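\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\leak}{leak}
\DeclareMathOperator{\pass}{pass}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pedge}{\textsc{MinInfEdge}}
\newcommand{\pnode}{\textsc{MinInfNode}}
\newcommand{\psb}{\textsc{SB-MinCC}}
\newcommand{\pdem}{\textsc{DemFairCut}}
\newcommand{\pind}{\textsc{IndFairCut}}

\begin{document}

\title{Disaster Containment Is Hard Above the Epidemic Threshold}
\author{Claude}
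\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a disaster crosses every edge of a network with certainty, containing it is a graph-cut problem with good approximation algorithms, even under fairness constraints. An epidemic crosses each edge only with some probability $p$, and the approximability of this case has been open. We show that it changes abruptly at the epidemic threshold. On graphs of maximum degree $\Delta\ge3$, known algorithms come within a constant factor of the optimal number of infections, using $O(\log n)$ times the budget, if $p\le 1/(\Delta-1)$ or $p=1$. For every other rational $p$, we prove that no efficient algorithm comes within a factor $n^{1-\epsilon}$, even using $n^{c/\log\log n}$ times the budget, unless NP has subexponential-time algorithms. With any constant multiple of the budget the task is NP-hard. The lower bounds hold for undirected graphs with unit costs, for both edge and vertex removal, and they carry over to the fair variants of the problem.
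\end{abstract}

\section{Introduction}\label{sec:intro}

Consider an undirected graph $G=(V,E)$ on $n$ vertices, a nonempty set $S\subseteq V$ of sources, and a transmission probability $p\in(0,1]$. Each edge is \emph{open} independently with probability $p$, and a vertex is \emph{infected} if an open path joins it to $S$. This describes the final state of the discrete-time SIR epidemic, also known as the independent cascade \cite{KKT}. Before the outbreak, a planner removes a set $F$ of edges (social distancing) or of vertices (vaccination). We write $\Inf(F)$ for the expected number of infected vertices in the remaining graph.

For $p=1$ the planner faces a cut problem. Dinitz, Srinivasan, Tsepenekas and Vullikanti \cite{DSTV} study \psb{}, which asks for the cheapest edge set that protects at least $T$ vertices. They also introduce two fair generalizations. In \pdem{} each demographic group has its own quota of protected vertices, and in \pind{} each vertex must also be protected with a prescribed probability. They obtain $O(\log n)$-approximations for \psb{}, for \pind{}, and for \pdem{} with a constant number of groups.

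The intended application is the spread of a disease, for which $p<1$. Together with Babay, the same authors \cite{BDSTV} took up this case through the following problems. They gave good approximations for special classes of graphs, and left the complexity of the general case open.\\

\noindent\pedge{}: Given $G$, $S$, $p$ and a budget $B$, find a set $F$ of at most $B$ edges that minimizes $\Inf(F)$.\\

\noindent\pnode{}: The same problem, with $F$ a set of at most $B$ vertices.\\

Let $OPT$ denote the optimal value. An \emph{$(\alpha,\beta)$-approximation} returns a set $F$ with $|F|\le\alpha B$ and $\Inf(F)\le\beta\cdot OPT$. For $p=1$, \pedge{} has a $(2,2)$-approximation \cite{HKPS}. For any $p$, removing no edge at all achieves $\beta=n$. The question is where between these two guarantees the truth lies when $p<1$.

\begin{observation}
For edge removal, $S$ can be contracted to a single source, as in \cite{DSTV}. We keep it as a set because we will bound the degree of every vertex, and a single source of bounded degree is trivial to isolate.
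\end{observation}

\subsection{Contribution and Outline}

Our main result is that, throughout the supercritical range, efficient algorithms can guarantee essentially nothing beyond the trivial bound. Fix $\Delta\ge 3$, a rational $p$ with $1/(\Delta-1)<p<1$, and $\epsilon>0$. Theorem~\ref{thm:main} states that on simple graphs of maximum degree $\Delta$, neither problem has a polynomial-time $(\alpha,n^{1-\epsilon})$-approximation for
\begin{itemize}
\item any constant $\alpha$, unless $\mathrm{P}=\mathrm{NP}$;
\item $\alpha=2^{\log^{1-\delta}n}$ with $\delta\in(0,1)$, unless NP has quasi-polynomial-time algorithms;
\item $\alpha=n^{c/\log\log n}$ for some $c>0$, unless NP has subexponential-time algorithms.
\end{itemize}
The reduction distinguishes instances where the budget $B$ limits the expected outbreak to $n^{\epsilon}$ vertices from instances where it is $\Omega(n)$ even with budget $\alpha B$.

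In Section~\ref{sec:red} we introduce two-terminal networks in which some edges are rarely open but cannot be removed. We show that graphs of degree $\Delta$ simulate these networks as soon as $p(\Delta-1)>1$.

In Section~\ref{sec:super} we prove the main result. A small network encodes \textsc{Vertex Cover} with a constant gap, and we substitute it into itself many times. The key step is an amplifier, which restores the connection probabilities after each substitution while losing only $4\%$ of the gap. We deduce the same lower bounds on the cost for the stochastic versions of the three problems of \cite{DSTV}.

In Section~\ref{sec:rest} we observe that known algorithms handle \pedge{} for all remaining values of $p$, so the range in our theorem is exact. We then consider polynomial violations of the budget. We give an $(\alpha,O(n/\alpha))$-approximation for every $\alpha\in[1,n]$, and we prove unconditionally that the standard linear program needs $\alpha=n^{\Omega(1)}$ to achieve $\beta=n^{1-\epsilon}$. Whether every efficient algorithm needs a polynomial violation, rather than an almost polynomial one, remains open.

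\subsection{Motivating Examples}

Suppose that a health agency knows the contact network and the current cases, and has a limited stock of vaccines. If everybody has at most $\Delta$ contacts, then $p(\Delta-1)$ bounds the reproduction number of the disease. One might hope that a larger stock makes up for imperfect optimization, as a doubled budget does for edge removal when $p=1$. In the worst case it does not, even with three contacts per person and $p=0.51$.

As a second example, an administrator who disables links to stop a computer worm might treat every link as certain to transmit, and then run a cut algorithm. Our result implies that such a plan can cost far more than the cheapest effective one, already for $p=0.99$. No efficient post-processing can always repair it.

\subsection{Related Work}

For $p=1$, Hayrapetyan, Kempe, P\'al and Svitkina \cite{HKPS} proved NP-hardness of \pedge{} and gave a $(1/\lambda,1/(1-\lambda))$-approximation for every $\lambda\in(0,1)$. The algorithms of \cite{DSTV} rest on R\"acke's tree decompositions \cite{Racke}. For $p<1$, Babay et al.\ \cite{BDSTV} obtained an $(O(1),O(1))$-approximation when $p$ times the edge connectivity is at least $9\ln n$. They also obtained an $(O(\log n),O(1))$-approximation when the expected number of open paths is polynomial, and an $(O(n^{2/3}),O(n^{2/3}))$-approximation in general. The hardness result of Xie et al.\ \cite{Xie} for vertex removal uses $p=1$ and an exact budget. We know of no earlier result that excludes an $(O(1),O(1))$-approximation for either problem.

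Our proof uses several existing ideas. The encoding of \textsc{Vertex Cover}, in which a vertex costs one or two deletions, follows the reduction of Baier et al.\ \cite{Baier} for length-bounded cuts. Sharpening probabilities by series and parallel composition goes back to Moore and Shannon \cite{MS}. Substituting a graph into its own edges has been used to amplify gaps for longest paths \cite{KMR} and sparsest cuts \cite{GTW}. Lemma~\ref{lem:core} is the sprinkling argument of Alon, Benjamini and Stacey \cite{ABS}, adjusted to tolerate deletions.

\section{Reduction to Two-Terminal Networks}\label{sec:red}

In Sections~\ref{sec:red} and~\ref{sec:super} we fix $\Delta\ge3$, a rational $p$ with $1/(\Delta-1)<p<1$, and $\epsilon>0$. We may assume that $1/\epsilon$ is an integer greater than $1$. Constants may depend on these three parameters.

We will use a fractional version of $\Inf$. For edge lengths $y:E\to[0,1]$, put $|y|=\sum_e y_e$ and
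\[
\Phi(y)=\mathbb{E}\sum_{v\in V}\max\{0,\,1-\dist_y(S,v)\},
\]
where distances are measured along open edges. If $y$ is the indicator of $F$, then $\Phi(y)=\Inf(F)$.

\begin{definition}
A \emph{network} with integer parameter $q\ge2$ is a connected undirected multigraph with two terminals $s\ne t$, each of whose edges is \emph{strong} or \emph{weak}. Strong edges are always open, and weak edges are open independently at random.
\begin{enumerate}
\item A \emph{length function} $x$ gives each strong edge a length in $[0,1]$ and each weak edge length $0$. Its total is $|x|$. We let $\leak(x)$ be the probability that some open $s$--$t$ path has length less than $1$, when weak edges are open with probability $1/q$.
\item For a set $F$ of strong edges and $\kappa\in(0,1)$, we let $\pass_\kappa(F)$ be the probability that some open $s$--$t$ path avoids $F$, when weak edges are open with probability $\kappa/q$.
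\end{enumerate}
\end{definition}

The factor $\kappa$ absorbs the imprecision of our simulation, which is built from copies of the following graph.

\begin{lemma}[\cite{Paredes}]\label{lem:expander}
There is a deterministic algorithm that, given $m$, outputs in $\poly(m)$ time a $\Delta$-regular graph $X$ on $\nu=\Theta(m)$ vertices with girth $\Omega(\sqrt{\log m})$, all of whose nontrivial adjacency eigenvalues have absolute value at most $2\sqrt{\Delta-1}+1/10$.
\end{lemma}

By the standard eigenvalue bound, at least $\varphi\min\{|U|,\nu-|U|\}$ edges leave each vertex set $U$ of $X$, where $\varphi=1/30$. We always take $m$ to be sufficiently large.

Choose $p_1\in(1/(\Delta-1),p)$ and put $p_2=(p-p_1)/2$. The branching process with offspring distribution $\mathrm{Bin}(\Delta-1,p_1)$ is supercritical. Let $6\theta>0$ be its survival probability. Define the following constants, taking $\rho$ to be rational:
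\[
L_0=\frac{2\Delta}{\varphi\theta},\qquad
A=\left\lceil\frac{8}{\varphi\theta p_2^{L_0}}\right\rceil,\qquad
0<\rho\le\frac{\varphi\theta}{32\Delta^{A+1}},\qquad
\eta=\frac{\varphi\rho}{24}.
\]
Let $\sigma=\lfloor\rho\nu\rfloor$, so that $\rho\nu/2\le\sigma\le\theta\nu$.

A \emph{block} is obtained from $X$ by subdividing the edges of a fixed matching of size $3\sigma$. Such a matching can be found greedily. We split the $3\sigma$ new vertices into three \emph{sockets}, each numbered from $1$ to $\sigma$. A \emph{joint of length $\ell$} between two blocks occupies one socket of each. It consists of $\sigma$ disjoint paths with $\ell$ edges, the $i$-th of which connects the $i$-th vertices of the two sockets. A joint of length $1$ is \emph{short}. Any graph assembled from blocks and joints is simple and has maximum degree $\Delta$.

To prove lower bounds on the infection, we open edges in three independent rounds. An edge of a block is opened in these rounds with probabilities $p_1$, $p_2$ and $p_2$. An edge of a joint is opened only in the third round, with probability $p$. Each edge ends up open with probability at most $p$, so this can only underestimate the infection.

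\begin{lemma}\label{lem:core}
Suppose that at most $\eta\nu$ edges are removed from a block. With probability $1-e^{-\Omega(\nu)}$, after two rounds some open component of the block contains at least $\theta\nu$ vertices of $X$.
\end{lemma}

\begin{proof}
Let $X'$ be obtained from $X$ by discarding the edges that were subdivided or removed. There are at most $3\sigma+\eta\nu\le4\rho\nu$ of these. Call a vertex \emph{large} if its open component in $X'$ after the first round has at least $A$ vertices.

At most $4\rho\nu\cdot2\Delta^{A+1}\le\nu/4$ vertices lie within distance $A$ of a discarded edge. For any other vertex, the girth bound shows that its ball of radius $A$ is an intact tree, so the vertex is large with probability at least $6\theta$. The expected number of large vertices is thus at least $4.5\theta\nu$. Changing the state of one edge changes this number by at most $2A$. By the bounded differences inequality, there are at least $3\theta\nu$ large vertices with probability $1-e^{-\Omega(\nu)}$. Condition on such a first round.

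Suppose that all open components of $X'$ have fewer than $\theta\nu$ vertices after the second round. Grouping them greedily, we split the large vertices into sets $Q,Q'$ of size at least $\theta\nu$ with no open path between them. Both sets are unions of first-round components of size at least $A$, so there are at most $2^{\nu/A}$ possible splits.

Fix one split. By expansion and Menger's theorem, $X'$ has at least $\varphi\theta\nu-4\rho\nu\ge\varphi\theta\nu/2$ edge-disjoint $Q$--$Q'$ paths. As $X$ has $\Delta\nu/2$ edges, at least half of these paths have at most $L_0$ edges. The second round opens none of them with probability at most $\exp(-\varphi\theta\nu p_2^{L_0}/4)\le e^{-2\nu/A}$. A union bound over the splits completes the proof.
\end{proof}

When such a component exists we select one by a fixed rule, and call its set of $X$-vertices the \emph{core} of the block.

\begin{lemma}\label{lem:joint}
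There is a constant $c_0\in(0,1)$ with the following property. Let two blocks be connected by a joint of length $\ell$, and remove at most $2\eta\nu$ edges from their union with the joint. Let $Q$ and $Q'$ be sets of at least $\theta\nu$ vertices of $X$ in the first and second block. Then the third round opens a $Q$--$Q'$ path within this union with probability at least $1-\exp(-c_0\sigma p^{\ell})$.
\end{lemma}

\begin{proof}
Ignore the removals at first, and regard each path of the joint as a single arc directed from the first block to the second. We claim that every set $D$ of edges and arcs that meets all paths from $Q$ to $Q'$ has $|D|\ge\varphi\sigma/3$.

Suppose not. Let $U$ be the set of $X$-vertices of the first block that are connected to $Q$ inside that block without using $D$. Expansion gives $\varphi\min\{|U|,\nu-|U|\}\le|D|<\varphi\sigma/3$. Since $|U|\ge\theta\nu\ge\sigma$, we get $\nu-|U|<\sigma/3$. The same holds for the analogous set $U'$ in the second block.

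For each $i\le\sigma$, choose $X$-vertices $u_i,u_i'$ adjacent to the $i$-th vertices of the two sockets. They are all distinct, because we subdivided a matching. More than $\sigma/3$ indices satisfy both $u_i\in U$ and $u_i'\in U'$. For each of them $D$ must meet the three-edge path from $u_i$ to $u_i'$ through the $i$-th arc. These paths are disjoint, which is a contradiction.

By the max-flow min-cut theorem there are at least $\varphi\sigma/3$ edge-disjoint paths from $Q$ to $Q'$, and each uses exactly one arc. The removals destroy at most $2\eta\nu\le\varphi\sigma/6$ of them. There are at most $2\Delta\nu$ edges and arcs in total. Hence at least $\varphi\sigma/12$ surviving paths have at most $L=48\Delta/(\varphi\rho)$ edges. The third round opens each of these independently with probability at least $p_2^Lp^\ell$, so we can take $c_0=\varphi p_2^L/12$.
\end{proof}

From now on let $\kappa=c_0p/4$. Note that $\kappa$ does not depend on $q$.

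\begin{lemma}\label{lem:sim}
There are integer constants $C,m_0$ such that the following holds. From a network with $m\ge\max\{q,m_0\}$ edges, we can construct in $\poly(m)$ time a simple graph $G$ of maximum degree $\Delta$ with $m\le n\le m^C$ vertices, a source set $S$ and an integer $\sigma$, with two properties.
\begin{enumerate}
\item For every length function $x$ there is $y:E\to[0,1]$ with $|y|=\sigma|x|$ and $\Phi(y)\le n^\epsilon/2+n\cdot\leak(x)$. If $x$ is $0/1$-valued, the same bound holds for $\Inf(F)$ for some set $F$ of $\sigma|x|$ edges, and also for some set $F$ of $\sigma|x|$ vertices.
\item Given a set $F$ of edges or vertices of $G$ with $C|F|\le\sigma m$, we can efficiently compute a set $F'$ of at most $C|F|/\sigma$ strong edges such that
\[
\Inf(F)\ge\frac{\theta n}{5}\left(\pass_\kappa(F')-e^{-\sqrt m}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Each vertex of the network becomes a \emph{hub}, which is a collection of \emph{strands}. It has one strand for each incident strong edge and $2m$ strands for each incident weak edge. The hubs of $s$ and $t$ each have $2m$ further \emph{terminal} strands.

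A strand $\xi$ has one block $[\xi,\xi']$ for every strand $\xi'$ of its hub. These blocks are arranged in a row, with short joints between consecutive ones. For $\xi\ne\xi'$ we also put a short joint between $[\xi,\xi']$ and $[\xi',\xi]$, so any two strands of a hub are directly connected. The block $[\xi,\xi]$ still has a free socket, and we call it the \emph{head} of $\xi$.

The edges of the network become joints between heads, which we call \emph{links}. A strong edge becomes one short joint between the heads of its two strands. A weak edge becomes $2m$ joints of length $\ell$, which pair up the heads of its strands. Here $\ell$ is the least integer with $2m\sigma p^\ell\le1/q$. Thus $\ell=O(\log m)$ and
\begin{equation}\label{eq:ell}
p/q<2m\sigma p^\ell\le1/q.
\end{equation}

Let $S$ consist of all vertices in the heads of the terminal strands of $s$. Let $n_0=\poly(m)$ be the number of vertices created so far, and put $g=(2n_0)^{1/\epsilon}$. To the head of each terminal strand of $t$ we attach a \emph{tail}, which is a row of $g$ blocks connected by short joints. The tail counts as part of its strand. We have $n_0\le n^\epsilon/2$ and $n\le5mg\nu$. Choose $C\ge2\Delta/\eta$ large enough that $n\le m^C$.

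\emph{First property.} For each strong edge $e$, give length $x_e$ to the $\sigma$ edges of its link. All other edges get length $0$. Declare a weak edge open if one of the $2m\sigma$ paths in its links is entirely open. These events are independent, and by \eqref{eq:ell} each has probability at most $1/q$. An open path of length less than $1$ from $S$ to a tail projects to an open $s$--$t$ walk of length less than $1$ in the network. It therefore exists with probability at most $\leak(x)$, and so $\Phi(y)\le n_0+n\cdot\leak(x)$. If $x$ is $0/1$-valued, remove the edges of length $1$, or one endpoint of each.

\emph{Second property.} If $F$ is a vertex set, replace it by the at most $\Delta|F|$ incident edges. Call a block \emph{damaged} if more than $\eta\nu$ removed edges lie in it or in its joints, and call a strand damaged if one of its blocks is. Each edge is counted for at most two blocks. The number of damaged strands is therefore at most $2\Delta|F|/(\eta\nu)\le C|F|/\sigma\le m$. Let $F'$ be the set of strong edges with a damaged strand. Every weak edge retains at least $m$ links between undamaged strands, and each of $s,t$ retains at least $m$ undamaged terminal strands.

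By Lemma~\ref{lem:core}, all undamaged blocks have cores except with probability $\poly(m)e^{-\Omega(m)}$. Condition on such an outcome of the first two rounds. Say that a joint between undamaged blocks \emph{works} if the event of Lemma~\ref{lem:joint} holds for their cores. All such short joints work except with probability $\poly(m)e^{-\Omega(m)}$.

Call a weak edge \emph{active} if one of its links between undamaged strands works. Different links involve disjoint pairs of blocks. Hence the weak edges are active independently, each with probability at least
\[
1-\exp(-c_0m\sigma p^\ell)\ge1-\exp\left(-\frac{c_0p}{2q}\right)\ge\frac\kappa q.
\]
So with probability at least $\pass_\kappa(F')-e^{-\sqrt m}$, the cores exist, the short joints above work, and the network has an $s$--$t$ path made of active weak edges and strong edges outside $F'$. In that case the cores of all undamaged strands in the hubs along this path are connected to one another, and to $S$. In particular the cores in at least $m$ tails are infected. They contain at least $mg\theta\nu\ge\theta n/5$ vertices.
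\end{proof}

\section{Addressing the Supercritical Regime}\label{sec:super}

We reduce from \textsc{Vertex Cover}. The next statement is a special case of the gap of $(3/4+\delta)N$ versus $(7/8-\delta)N$ behind H\aa stad's hardness factor of $7/6$.

\begin{theorem}[\cite{Hastad}]\label{thm:vc}
Given a graph $H$ on $N$ vertices, it is NP-hard to distinguish whether its minimum vertex cover has size at most $0.76N$ or at least $0.87N$.
\end{theorem}

Fix a graph $H$ on $N\ge3$ vertices. A \emph{fractional cover} is a vector $z\in[0,1]^{V(H)}$ with $z_u+z_v\ge1$ for every edge $uv$, and $|z|$ is the sum of its entries. Choose an integer constant $q_0\ge\max\{m_0,400C/\epsilon\}$ such that
\begin{equation}\label{eq:q0}
\exp(-\kappa^{196}q/1552)\le q^{-2}\qquad\text{for all }q\ge q_0.
\end{equation}
All networks in this section have the parameter $q=\max\{q_0,(3N^4)^{100}\}$. We also put $W=q^{197}$.

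\subsection{A Gadget for \textsc{Vertex Cover}}

Given a network $\cN$, the \emph{gadget} over $\cN$ is the following network. It has terminals $s,t$, a vertex $o$, and two vertices $a_v,b_v$ for each $v\in V(H)$. For each $v$ we insert three copies of $\cN$, called \emph{slots}. The left slot has terminals $s,a_v$, the middle slot has terminals $a_v,b_v$, and the right slot has terminals $b_v,t$. We then add these weak edges:
\begin{enumerate}
\item $sa_v$ and $b_vt$ for each $v\in V(H)$;
\item $a_ub_v$ for each edge $uv$ of $H$, with its endpoints in an arbitrary fixed order;
\item $so$ and $ot$.
\end{enumerate}
At most $2N^2$ weak edges are added. The last two ensure that no removal shuts the gadget completely, which is essential in Section~\ref{sec:amp}.

\begin{lemma}\label{lem:gad-yes}
Let $x$ be a length function on $\cN$ with $\leak(x)\le q^{-2}$, and let $z$ be a fractional cover. Then the gadget has a length function $x'$ with $|x'|=(N+|z|)|x|$ and $\leak(x')\le3N^4q^{-2}$. If $x$ and $z$ are $0/1$-valued, then so is $x'$.
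\end{lemma}

\begin{proof}
Use $z_vx$ on the left and right slots of $v$, and $(1-z_v)x$ on its middle slot. This has the required total. Except with probability
\[
3Nq^{-2}+\binom{2N^2}{2}q^{-2}\le3N^4q^{-2},
\]
no slot has an open path of $x$-length less than $1$ between its terminals, and at most one added weak edge is open. Assume both.

Crossing the slots of $v$ then costs at least $z_v$, $1-z_v$ and $z_v$, respectively. Consider distances that use only the slots, between the vertices $s,t,o,a_v,b_v$. Only $s$ and the vertices $a_u$ can be at distance less than $1$ from $s$, and $a_u$ is at distance at least $z_u$. Likewise, only $t$ and the vertices $b_v$ can be at distance less than $1$ from $t$, and $b_v$ is at distance at least $z_v$. An open $s$--$t$ path of length less than $1$ must therefore use one added weak edge, and this edge must have the form $a_ub_v$. But then its length is at least $z_u+z_v\ge1$.
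\end{proof}

For the converse, suppose that some slots are declared \emph{blocked}. A \emph{route} is a way of going from $s$ to $t$ through one added weak edge and two unblocked slots. The \emph{candidate set} of the gadget consists of the vertices of $H$ with at least two blocked slots.

\begin{lemma}\label{lem:gad-no}
If there is no route, then the candidate set $U$ is a vertex cover of $H$, and at least $N+|U|$ slots are blocked.
\end{lemma}

\begin{proof}
Because of the weak edge $sa_v$, the middle or the right slot of $v$ is blocked. Because of $b_vt$, its left or middle slot is blocked. So every $v$ has a blocked slot, which gives the count. Moreover, if $v\notin U$, then only its middle slot is blocked. If an edge $uv$ of $H$ had both endpoints outside $U$, then the left slot of $u$, the weak edge $a_ub_v$ and the right slot of $v$ would form a route.
\end{proof}

\subsection{Amplifying the Gap}\label{sec:amp}

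Up to factors polynomial in $N$, a gadget is crossed with probability $q^{-2}$ if we pay for a vertex cover, and with probability at least $q^{-1}$ otherwise. To use it as a slot, we must raise the second probability almost to $1$ without raising the first. Series composition would normally ruin the gap in cost, since one could pay for just a single gadget in the series. Here the path through $o$ limits what any one gadget can contribute, and this forces a solution to pay for nearly all of them.

Let $\cN_0$ be a single strong edge. Given $\cN_j$, form a \emph{chain} by connecting $100$ gadgets over $\cN_j$ in series. Let $\cN_{j+1}$ consist of $W$ such chains in parallel. Then $\cN_j$ has $(300WN)^j$ strong edges. Each step multiplies the total number of edges by at most $100W(3N+2N^2)\le q^{198}$, so $\cN_j$ has at most $q^{198j}$ edges.

\begin{lemma}\label{lem:yes}
For every fractional cover $z$ and every $j\ge0$, the network $\cN_j$ has a length function $x$ with $|x|=(100W(N+|z|))^j$ and $\leak(x)\le q^{-2}$. It is $0/1$-valued if $z$ is.
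\end{lemma}

\begin{proof}
For $j=0$, give the edge length $1$. For the inductive step, apply Lemma~\ref{lem:gad-yes} in every gadget. An open path of length less than $1$ follows one chain, and has length less than $1$ in each of its $100$ gadgets. The gadgets are independent, so such a path exists with probability at most
\[
W(3N^4q^{-2})^{100}=(3N^4)^{100}q^{-3}\le q^{-2}.\qedhere
\]
\end{proof}

Now fix a real number $K\in[0,N]$ and put $Z_j=(96W(N+K))^j$. Given a set $F$ of strong edges, we declare a slot that is a copy of $\cN_i$ blocked if it contains at least $Z_i$ edges of $F$. We call $F$ \emph{revealing} if the candidate set of some gadget, at any level, is a vertex cover of $H$ with fewer than $K$ vertices. In time polynomial in the size of the network, we can test this and output such a cover.

\begin{lemma}\label{lem:no}
If a set $F$ of fewer than $Z_j$ strong edges of $\cN_j$ is not revealing, then $\pass_\kappa(F)\ge1-q^{-2}$.
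\end{lemma}

\begin{proof}
For $j=0$ the set $F$ is empty. Assume the claim for $j$, and let $F$ be a non-revealing set of fewer than $Z_{j+1}$ strong edges of $\cN_{j+1}$. Its restriction to a slot is also non-revealing. By induction, every unblocked copy of $\cN_j$ can be crossed with probability at least $1-q^{-2}$.

Call a gadget over $\cN_j$ \emph{cheap} if it contains fewer than $(N+K)Z_j$ edges of $F$. A cheap gadget has fewer than $N+K$ blocked slots. If it had no route, Lemma~\ref{lem:gad-no} would show that $F$ is revealing. So it has a route, and can be crossed with probability at least $(\kappa/q)(1-q^{-2})^2\ge\kappa/(2q)$. In addition, every gadget can be crossed through $o$ with probability $(\kappa/q)^2$.

Call a chain \emph{light} if it contains fewer than $97(N+K)Z_j$ edges of $F$. At least four gadgets of a light chain are cheap. Hence a light chain can be crossed with probability at least
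\[
\left(\frac{\kappa}{2q}\right)^4\left(\frac\kappa q\right)^{2\cdot96}=\frac{\kappa^{196}}{16q^{196}}.
\]
Since $|F|<96W(N+K)Z_j$, more than $W/97$ chains are light. The chains are independent, so by \eqref{eq:q0},
\[
1-\pass_\kappa(F)\le\exp\left(-\frac{q^{197}}{97}\cdot\frac{\kappa^{196}}{16q^{196}}\right)\le q^{-2}.\qedhere
\]
\end{proof}

For an integer $h\ge1$, connect $k=100Ch$ copies of $\cN_h$ in series. The number $m$ of edges of this network satisfies $q^h\le m\le kq^{198h}\le q^{200h}$. Let $G_h$ be the graph that Lemma~\ref{lem:sim} constructs from it. Its number of vertices satisfies
\begin{equation}\label{eq:size}
q^h\le n\le q^{200Ch}=q^{2k}.
\end{equation}
In particular, $G_h$ is built in time $N^{O(h)}$.

\begin{lemma}\label{lem:final}
The graph $G_h$ has the following properties.
\begin{enumerate}
\item For every fractional cover $z$ there is $y:E\to[0,1]$ with $|y|=k\sigma(100W(N+|z|))^h$ and $\Phi(y)\le n^\epsilon$. If $z$ is $0/1$-valued, then $\Inf(F)\le n^\epsilon$ for some set $F$ of $|y|$ edges, and for some set $F$ of $|y|$ vertices.
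\item There is a polynomial-time procedure that takes a set $F$ of fewer than $\sigma Z_h/C$ edges or vertices, and outputs a vertex cover of $H$ of size less than $K$ whenever
\[
\Inf(F)<\frac{\theta n}{5}\left((1-q^{-2})^k-e^{-\sqrt m}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, apply Lemma~\ref{lem:yes} in all $k$ copies. The resulting length function has leak at most $q^{-2k}\le1/n$, by \eqref{eq:size}. Lemma~\ref{lem:sim} then gives the bound $n^\epsilon/2+1\le n^\epsilon$.

For the second part, note that $Z_h\le(300WN)^h\le m$. Hence Lemma~\ref{lem:sim} applies, and yields a set $F'$ with $|F'|<Z_h$. If $F'$ is not revealing, Lemma~\ref{lem:no} applies to each of the $k$ copies and gives $\pass_\kappa(F')\ge(1-q^{-2})^k$. This contradicts the assumed bound on $\Inf(F)$. So $F'$ is revealing, and we output the corresponding cover.
\end{proof}

\subsection{Hardness of \pedge{} and \pnode{}}

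Combining Lemma~\ref{lem:final} with Theorem~\ref{thm:vc} gives the main result. Below, logarithms are in base $2$, QP denotes deterministic quasi-polynomial time, and $\mathrm{SUBEXP}=\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^\delta})$.

\begin{theorem}\label{thm:main}
Fix $\Delta\ge3$, a rational $p$ with $1/(\Delta-1)<p<1$, and $\epsilon>0$. Consider \pedge{} or \pnode{} with transmission probability $p$ on simple graphs of maximum degree $\Delta$. There is no polynomial-time $(\alpha,n^{1-\epsilon})$-approximation in any of these cases:
\begin{enumerate}
\item $\alpha$ is any constant, and $\mathrm{P}\ne\mathrm{NP}$;
\item $\alpha=2^{\log^{1-\delta}n}$ for any fixed $\delta\in(0,1)$, and $\mathrm{NP}\not\subseteq\mathrm{QP}$;
\item $\alpha=n^{c/\log\log n}$ for a small enough constant $c>0$, and $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$.
\end{enumerate}
The same holds for randomized algorithms, under the randomized versions of the assumptions.
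\end{theorem}

\begin{proof}
As $\epsilon$ is arbitrary, it suffices to exclude an $(\alpha,n^{1-2\epsilon})$-approximation. Let $H$ be an instance of Theorem~\ref{thm:vc} with $N$ large, and let $h\le N$. Put $K=0.87N$, and run the algorithm on $G_h$ with budget $B=k\sigma(176WN)^h$. Since $96\cdot1.87=176\cdot1.02$, we have
\begin{equation}\label{eq:gap}
\frac{\sigma Z_h}{C}=\Lambda(h)\cdot B,\qquad\text{where}\qquad\Lambda(h)=\frac{1.02^h}{100C^2h}.
\end{equation}
Also $k/q^2\le N/q\le1/4$ and $e^{-\sqrt m}\le1/4$. Hence the procedure of Lemma~\ref{lem:final} finds a vertex cover of size less than $0.87N$ from any $F$ with
\begin{equation}\label{eq:decode}
|F|<\Lambda(h)B\qquad\text{and}\qquad\Inf(F)<\theta n/10.
\end{equation}

Suppose that $\alpha<\Lambda(h)$. If $H$ has a vertex cover of size at most $0.76N$, then $OPT\le n^\epsilon$ by Lemma~\ref{lem:final}. The algorithm returns $F$ with $|F|\le\alpha B$ and $\Inf(F)\le n^{1-\epsilon}$. So \eqref{eq:decode} holds, and we find a cover of size less than $0.87N$. In the other case of Theorem~\ref{thm:vc} no such cover exists. We thus distinguish the two cases in time $N^{O(h)}$, without having to evaluate $\Inf(F)$.

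It remains to choose $h$ so that $\alpha<\Lambda(h)$. By \eqref{eq:size}, $\log n\le C'h\log N$ for a constant $C'\ge1$.

In the first case, a large enough constant $h$ works, and the running time is polynomial.

In the second case, take $h=\lceil(\log N)^{1/\delta}\rceil$. Then $\log n\le C'h^{1+\delta}$, and so $\log\alpha=O(h^{1-\delta^2})=o(h)$. The running time is quasi-polynomial.

In the third case, the assumption provides $\delta\in(0,1)$ such that the problem of Theorem~\ref{thm:vc} cannot be solved in time $2^{O(N^\delta)}$. Take $h=\lceil N^{\delta/2}\rceil$ and $c=\delta/(200C')$. Since $u/\log u$ is increasing for $u\ge3$,
\[
\log\alpha=\frac{c\log n}{\log\log n}\le\frac{c\,C'h\log N}{(\delta/2)\log N}=\frac{h}{100}.
\]
As $2^{1/100}<1.02$, we get $\alpha<\Lambda(h)$ for large $N$. The running time is $2^{O(N^{\delta/2}\log N)}$, a contradiction.
\end{proof}

\subsubsection{Hardness of the Fair Variants}

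The problems of \cite{DSTV} extend to $p<1$ by counting protected vertices in expectation. As in the deterministic case, \psb{} is the special case of \pdem{} with one group, and the special case of \pind{} with no individual requirements.

\begin{corollary}
For $\Delta$ and $p$ as in Theorem~\ref{thm:main}, there is $\zeta>0$ such that the following holds in each of its three cases. No polynomial-time algorithm approximates the cost of stochastic \psb{}, \pdem{} or \pind{} within a factor $\alpha$, even if it only has to meet a $1-\zeta$ fraction of each protection requirement.
\end{corollary}

\begin{proof}
It is enough to treat \psb{}. Use $G_h$ and $B$ from the last proof, with $T=\lfloor n-n^\epsilon\rfloor$ and $\zeta=\theta/20$. If $H$ has a vertex cover of size at most $0.76N$, the optimal cost is at most $B$. The algorithm then returns $F$ with $|F|\le\alpha B$ and $\Inf(F)\le n-(1-\zeta)T$. For large $n$ this satisfies \eqref{eq:decode}, and we conclude as before.
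\end{proof}

\section{Addressing the Remaining Regimes}\label{sec:rest}

We finish by examining how far Theorem~\ref{thm:main} could be extended for \pedge{}, first in $p$ and then in $\alpha$.

\subsection{A Dichotomy in the Transmission Probability}

For small $p$ we use the following result.

\begin{theorem}[\cite{BDSTV}]\label{thm:paths}
On instances of \pedge{} where the expected number of open simple paths is bounded by a fixed polynomial in $n$, a randomized polynomial-time algorithm returns $F$ with $|F|=O(\log n)B$ with high probability, and $\mathbb{E}[\Inf(F)]=O(OPT)$.
\end{theorem}

If $G$ has maximum degree $\Delta\ge3$ and $p\le1/(\Delta-1)$, the expected number of open simple paths is at most
\[
n+n\sum_{i=1}^{n-1}\Delta(\Delta-1)^{i-1}p^i\le2n^2,
\]
so Theorem~\ref{thm:paths} applies. For $p=1$ we have the $(2,2)$-approximation of \cite{HKPS}. Together with the second case of Theorem~\ref{thm:main}, this gives a complete classification.

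\begin{theorem}
Assume that NP does not have randomized quasi-polynomial-time algorithms. Fix $\Delta\ge3$ and a rational $p\in(0,1]$. On graphs of maximum degree $\Delta$, \pedge{} has a randomized polynomial-time $(\poly(\log n),O(1))$-approximation if and only if $p\le1/(\Delta-1)$ or $p=1$.
\end{theorem}

\subsection{Polynomial Violations of the Budget}

The relaxation used in \cite{BDSTV} minimizes $\Phi(y)$ subject to $|y|\le B$, with the expectation in $\Phi$ replaced by an average over sampled outbreaks. This is a linear program that can be solved in polynomial time. Rounding it at a threshold gives the following trade-off. For $\alpha=\sqrt n$ it improves their general bound to $(\sqrt n,O(\sqrt n))$.

\begin{theorem}
For all graphs, all $p$ and every $\alpha\in[1,n]$, \pedge{} has a randomized polynomial-time $(\alpha,12n/\alpha)$-approximation.
\end{theorem}

\begin{proof}
Draw $12n(|E|+n)$ samples. The number of infections always lies in $[1,n]$. By the Chernoff bound and a union bound, with probability at least $1-2e^{-n}$ its sample average lies in $[\Inf(F)/2,\,3\Inf(F)/2]$ for every $F\subseteq E$. Assume this, and let $y$ be an optimal solution of the linear program. Its value is at most $3\,OPT/2$. Output $F=\{e:y_e\ge1/\alpha\}$, which has at most $\alpha B$ edges.

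Fix a sample, and let $U=\{v:\dist_y(S,v)\le1/2\}$. The objective value of $y$ on this sample is at least $|U|/2$. If the infection leaves $U$ after $F$ is removed, it follows a path whose edges have length less than $1/\alpha$. The first $\lfloor\alpha/2\rfloor+1$ vertices of this path lie in $U$, so $|U|>\alpha/2$. Whether or not the infection leaves $U$, it therefore reaches at most $(2n/\alpha)|U|$ vertices. Averaging over the samples gives $\Inf(F)\le2\cdot(4n/\alpha)\cdot3\,OPT/2$.
\end{proof}

Thus the violation $\alpha=12n^{\epsilon}$ suffices for $\beta=n^{1-\epsilon}$. Our construction also shows, with no complexity assumption, that any guarantee measured against this relaxation needs a polynomial violation.

\begin{theorem}
For $\Delta$, $p$ and $\epsilon$ as in Theorem~\ref{thm:main}, there are $c>0$ and arbitrarily large instances of maximum degree $\Delta$ with the following property. Some $y$ with $|y|\le B$ has $\Phi(y)\le n^\epsilon$, while every set $F$ of at most $n^cB$ edges has $\Inf(F)\ge n^{1-\epsilon}$.
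\end{theorem}

\begin{proof}
Let $H$ be a triangle, so that $q$ is a constant. Take $K=2$ and $B=k\sigma(450W)^h$, and let $h$ grow. The fractional cover $z\equiv1/2$ gives $y$ by Lemma~\ref{lem:final}. We have $\sigma Z_h/C=\sigma(480W)^h/C\ge\Lambda(h)B$, with $\Lambda$ as in \eqref{eq:gap}. By \eqref{eq:size}, this exceeds $n^cB$ for some $c>0$ and all large $h$.

A triangle has no vertex cover of size less than $2$. So by Lemma~\ref{lem:final}, every set $F$ of at most $n^cB$ edges satisfies $\Inf(F)\ge(\theta n/5)((1-q^{-2})^k-e^{-\sqrt m})$. Since $q\ge400C/\epsilon$ and $n\ge q^h$,
\[
(1-q^{-2})^k\ge e^{-200Ch/q^2}\ge e^{-\epsilon h/2}\ge n^{-\epsilon/2}.
\]
Finally, $n\le m^C$ makes the term $e^{-\sqrt m}$ negligible, and so $\Inf(F)\ge n^{1-\epsilon}$ for large $h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} N.~Alon, I.~Benjamini and A.~Stacey. Percolation on finite graphs and isoperimetric inequalities. \emph{Annals of Probability}, 32(3), 2004.

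\bibitem{BDSTV} A.~Babay, M.~Dinitz, A.~Srinivasan, L.~Tsepenekas and A.~Vullikanti. Controlling epidemic spread using probabilistic diffusion models on networks. In \emph{AISTATS}, 2022. arXiv:2202.08296.

\bibitem{Baier} G.~Baier, T.~Erlebach, A.~Hall, E.~K\"ohler, P.~Kolman, O.~Pangr\'ac, H.~Schilling and M.~Skutella. Length-bounded cuts and flows. \emph{ACM Transactions on Algorithms}, 7(1), 2010.

\bibitem{DSTV} M.~Dinitz, A.~Srinivasan, L.~Tsepenekas and A.~Vullikanti. Fair disaster containment via graph-cut problems. In \emph{AISTATS}, 2022. arXiv:2106.05424.

\bibitem{GTW} A.~Gupta, K.~Talwar and D.~Witmer. Sparsest cut on bounded treewidth graphs: algorithms and hardness results. In \emph{STOC}, 2013.

\bibitem{Hastad} J.~H\aa stad. Some optimal inapproximability results. \emph{Journal of the ACM}, 48(4), 2001.

\bibitem{HKPS} A.~Hayrapetyan, D.~Kempe, M.~P\'al and Z.~Svitkina. Unbalanced graph cuts. In \emph{ESA}, 2005.

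\bibitem{KMR} D.~Karger, R.~Motwani and G.~D.~S.~Ramkumar. On approximating the longest path in a graph. \emph{Algorithmica}, 18(1), 1997.

\bibitem{KKT} D.~Kempe, J.~Kleinberg and \'E.~Tardos. Maximizing the spread of influence through a social network. In \emph{KDD}, 2003.

\bibitem{MS} E.~F.~Moore and C.~E.~Shannon. Reliable circuits using less reliable relays. \emph{Journal of the Franklin Institute}, 262, 1956.

\bibitem{Paredes} P.~Paredes. Spectrum preserving short cycle removal on regular graphs. In \emph{STACS}, 2021.

\bibitem{Racke} H.~R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. In \emph{STOC}, 2008.

\bibitem{Xie} J.~Xie, F.~Zhang, K.~Wang, X.~Lin and W.~Zhang. Minimizing the influence of misinformation via vertex blocking. In \emph{ICDE}, 2023. arXiv:2302.13529.

\end{thebibliography}

\end{document}
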